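\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}

\title[A short proof of the criterion for LME states]{A short proof of the
existence criterion \\ for locally maximally entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GITquot}{/\!/}
\newcommand{\dvec}{\mathbf{d}}
\newcommand{\gmax}{g_{\mathsf{max}}}
\newcommand{\lieg}{\mathfrak{g}}

\begin{document}

\begin{abstract}
Bryan, Reichstein and Van Raamsdonk determined when the geometric invariant
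theory quotient of $\PP(\CC^{d_1}\otimes\dots\otimes\CC^{d_n})$ by
$\SL_{d_1}\times\dots\times\SL_{d_n}$ is non-empty, and found its dimension.
This decides which quantum systems have a locally maximally entangled state.
Their proof, like the later one of Derksen, Makam and Walter, rests on
Elashvili's classification of stabilizers in general position. We give a
short proof of the full theorem which uses only textbook invariant theory.
The classification is replaced by the Hilbert--Mumford criterion and an
elementary inequality for sums of independent random variables.
\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum system made of $n$ parts, with Hilbert space
\[
V=V_1\otimes\dots\otimes V_n,\qquad V_i=\CC^{d_i}.
\]
Throughout, $\dvec=(d_1,\dots,d_n)$ is a vector of positive integers, at
least two of which exceed $1$. A unit vector in $V$ is called \emph{locally
maximally entangled} (LME) if its reduced density operator on every $V_i$ is
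scalar. Whether such a vector exists depends on the arithmetic of $\dvec$.
The exact condition was found by J.~Bryan, Z.~Reichstein and
M.~Van Raamsdonk~\cite{brv}, and the purpose of this paper is to give a
simpler proof of their theorem.

\subsection*{Relation to geometry:}
Let $G=\SL_{d_1}\times\dots\times\SL_{d_n}$. The Kempf--Ness theorem
identifies the LME states, taken up to local unitary transformations, with
the points of the geometric invariant theory (GIT) quotient
\[
\PP(V)\GITquot G=\Proj\CC[V]^G ;
\]
see A.~A.~Klyachko~\cite{klyachko} and \cite[\S2]{brv}. We work only with
this quotient. Put $N=d_1\cdots d_n$ and
\begin{align*}
\Delta(\dvec)&=\dim\PP(V)-\dim G=N-1-\sum_i(d_i^2-1),\\
\gmax(\dvec)&=\max_{i<j}\gcd(d_i,d_j),\\
R(\dvec)&=N+\sum_{k=1}^n(-1)^k\sum_{i_1<\dots<i_k}
\gcd(d_{i_1},\dots,d_{i_k})^2 .
\end{align*}

\begin{theorem}[{\cite[Theorem 1.2]{brv}}]\label{thm.main}
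We have $\PP(V)\GITquot G\neq\varnothing$ exactly when $R(\dvec)\geqslant0$.
More precisely:
\begin{enumerate}
\item For $\Delta(\dvec)>-2$, both $R(\dvec)$ and $\Delta(\dvec)$ are
positive, and the quotient has dimension $\Delta(\dvec)$.
\item For $\Delta(\dvec)=-2$, we have $R(\dvec)>0$, and the quotient has
dimension $\max(\gmax(\dvec)-3,0)$.
\item For $\Delta(\dvec)<-2$, either $R(\dvec)=0$ and the quotient is one
point, or $R(\dvec)<0$ and the quotient is empty.
\end{enumerate}
\end{theorem}

As in~\cite{brv}, we deduce this from a recursion, which we also prove in
full. Write $D(\dvec)=\dim\PP(V)\GITquot G$, with $\dim\varnothing=-1$.
Permuting the entries of $\dvec$, or deleting entries equal to $1$, has no
effect on the quotient.

\begin{theorem}[{\cite[Theorem 1.3]{brv}}]\label{thm.GIT}
Let $2\leqslant d_1\leqslant\dots\leqslant d_n$ and $P=d_1\cdots d_{n-1}$.
\begin{enumerate}
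\item[(a)] If $d_n>P$, then $D(\dvec)=-1$.
\item[(b)] If $d_n=P$, then $D(\dvec)=0$.
\item[(c)] If $P/2<d_n<P$, then $D(\dvec)=D(d_1,\dots,d_{n-1},P-d_n)$.
\item[(d)] If $d_n\leqslant P/2$, then either $\dvec=(2,d,d)$ and
$D(\dvec)=\max(d-3,0)$, or $D(\dvec)=\Delta(\dvec)\geqslant2$.
\end{enumerate}
\end{theorem}

The difficulty lies in case (d). In~\cite{brv} it is handled by looking up
the stabilizer in general position in the classification of
A.~G.~Elashvili~\cite[Theorem 9]{elashvili}, and applying theorems of
Richardson, Rosenlicht and Popov. H.~Derksen, V.~Makam and
M.~Walter~\cite{dmw} later extended Theorem~\ref{thm.main} to tuples of
tensors. They use the index criterion of E.~M.~Andreev, E.~B.~Vinberg and
A.~G.~Elashvili~\cite{ave} when $d_n<P/2$, and still need the classification
when $d_n=P/2$. These are the only earlier proofs that we know of.

Our proof of (d) uses none of these results, and does not distinguish
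$d_n<P/2$ from $d_n=P/2$. It has two steps. If $V$ has no stable vector, then
for some non-trivial one-parameter subgroup the sum of the absolute values of
the weights is no larger on $V$ than on the Lie algebra of $G$
(Lemma~\ref{lem.stable}). When the weights are read as random variables, a
chain of four elementary inequalities rules this out
(Lemma~\ref{lem.energy}), except for $\dvec=(2,d,d)$. The exception reduces
to binary forms.

The ingredients have the following sources. Comparing weights through the
tangent map of the action is a familiar device; see~\cite{ave}, and the trace
and Horn conditions of M.~Vergne and M.~Walter~\cite{vw}. The sum of the
absolute values of the weights is twice the function $\rho$ of Y.~Benoist and
T.~Kobayashi~\cite[\S2]{bk}. They relate it to generic stabilizers of
orthogonal representations, and they estimate it on tensor products by the
averaging argument which gives the last inequality in~\eqref{e.chain} below.
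Identity~\eqref{e.energy} is G.~J.~Sz\'ekely's formula for the energy
distance on the line~\cite{sr}. Our contribution is the direct proof of
stability obtained by combining these ideas.

We claim no novelty for the remaining steps. Case (c) is the castling
transformation of M.~Sato and T.~Kimura~\cite{sk}, which goes back at least
to Elashvili, and the invariants of a pencil of matrices are classical. The
estimate~\eqref{e.squares} and the reduction to terminal vectors are adapted
from~\cite{brv}; compare also~\cite{dmw}. The counting interpretation of $R$
which we use is due to D.~Savitt and is recorded in~\cite{blrv}.

Section~\ref{sec:background} lists the standard facts that we quote, and
Section~\ref{sec:prelim} contains the two lemmas. We prove
Theorem~\ref{thm.GIT} in Section~\ref{sec:proof} and Theorem~\ref{thm.main}
in Sections~\ref{sec:first} and~\ref{sec:second}. Section~\ref{sec:examples}
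gives examples.

\section{Background}\label{sec:background}

In this section and in Lemma~\ref{lem.stable}, $G$ is any non-trivial product
of complex special linear groups, $\lieg$ is its Lie algebra, and $W$ is a
finite-dimensional representation of $G$. The facts below can be found
in~\cite{mfk} and~\cite{pv}.

\subsection*{Quotients and stable vectors}
The ring $\CC[W]^G$ is a finitely generated graded domain. Hence
$\PP(W)\GITquot G$ is either empty or irreducible, and its dimension is one
less than the Krull dimension of $\CC[W]^G$. In particular, a quotient of
dimension $0$ is a single point.

A vector $w\in W$ is \emph{stable} if its orbit is closed and its stabilizer
is finite. The stable vectors form an open set, and the fibre of
$W\to\Spec\CC[W]^G$ through a stable vector is its orbit. So if $W$ has a
stable vector, then
\begin{equation}\label{e.dim}
\dim\PP(W)\GITquot G=\dim W-\dim G-1 .
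\end{equation}

\subsection*{The Hilbert--Mumford criterion}
If $w\in W$ is not stable, then there is a non-trivial one-parameter subgroup
$\lambda\colon\CC^*\to G$ for which $\lim_{t\to0}\lambda(t)w$ exists; see
\cite[Chapter 2, \S1]{mfk}. Every one-parameter subgroup of $G$ is conjugate
to a diagonal one.

\subsection*{Classical invariants}
The invariants of $\SL_k$, acting on $m\times k$ matrices by right
multiplication, are generated by the $k\times k$ minors. This is the first
fundamental theorem for $\SL_k$. The invariants of a square matrix under
conjugation are generated by the coefficients of its characteristic
polynomial.

\section{Invariant-theoretic preliminaries}\label{sec:prelim}

\subsection*{A criterion for stability}
Given a one-parameter subgroup $\lambda$ of $G$, let $W(j)$ be the subspace
on which $\lambda(t)$ acts as $t^j$, and put
\[
W_{\geqslant j}=\bigoplus_{i\geqslant j}W(i),\qquad
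|W|_\lambda=\sum_j|j|\dim W(j).
\]
Since $G$ has no non-trivial characters, $\sum_j j\dim W(j)=0$. Thus the
negative weights contribute exactly half of $|W|_\lambda$, that is,
\begin{equation}\label{e.layers}
|W|_\lambda=2\sum_{j\leqslant0}\dim\,(W/W_{\geqslant j}).
\end{equation}
This applies in particular to the adjoint representation $\lieg$.

\begin{lemma}\label{lem.stable}
If $|W|_\lambda>|\lieg|_\lambda$ for every non-trivial diagonal one-parameter
subgroup $\lambda$ of $G$, then $W$ has a stable vector.
\end{lemma}

\begin{proof}
Suppose that no vector is stable. By the Hilbert--Mumford criterion, $W$ is
the union of the sets $G\cdot W_{\geqslant0}$, as $\lambda$ runs over the
non-trivial diagonal one-parameter subgroups. Only finitely many subspaces
$W_{\geqslant0}$ occur, since each is a sum of weight spaces of the diagonal
torus. So for some $\lambda$ the action map $G\times W_{\geqslant0}\to W$ is
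dominant. By generic smoothness its differential is surjective at some point,
which we may translate by $G$ to a point $(1,w)$. This means that
\[
\lieg\cdot w+W_{\geqslant0}=W,\qquad w\in W_{\geqslant0}.
\]
For each $j\leqslant0$, the map $\lieg\to W/W_{\geqslant j}$,
$x\mapsto x\cdot w$, is therefore surjective, and it vanishes on
$\lieg_{\geqslant j}$. Hence
$\dim(W/W_{\geqslant j})\leqslant\dim(\lieg/\lieg_{\geqslant j})$.
By~\eqref{e.layers} we get $|W|_\lambda\leqslant|\lieg|_\lambda$, a
contradiction.
\end{proof}

\subsection*{An inequality for independent random variables}
All random variables below are real and take finitely many values. We write
$X'$ for an independent copy of $X$.

\begin{lemma}\label{lem.energy}
Let $n\geqslant3$, and let $X_1,\dots,X_n$ be independent random variables of
mean zero, not all constant. If $0<p_i\leqslant\frac12$ for all $i$ and
$\sum_ip_i\leqslant1$, then
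\[
\sum_ip_i\,\EE|X_i-X_i'|<\EE|X_1+\dots+X_n| .
\]
\end{lemma}

\begin{proof}
Put $e_i=\EE|X_i-X_i'|$ and renumber so that
$e_1\geqslant\dots\geqslant e_n$. Then $e_1>0$. Let $Y=X_1+X_2$ and
$Z=X_3+\dots+X_n$. We claim that
\begin{equation}\label{e.chain}
\sum_ip_ie_i\;\leqslant\;p_1e_1+(1-p_1)e_2\;\leqslant\;\frac{e_1+e_2}{2}
\;\leqslant\;\EE|Y|\;\leqslant\;\EE|Y+Z| .
\end{equation}
The first two inequalities follow from $\sum_ip_i\leqslant1$ and
$p_1\leqslant\frac12$. For the third, let $F$ and $H$ be the distribution
functions of $X_1$ and $-X_2$. A number $t$ lies between $X_1$ and $-X_2$
with probability $F(t)+H(t)-2F(t)H(t)$, for all but finitely many $t$.
Integrating over the real line gives $\EE|Y|=\int(F+H-2FH)$. In the same way
$e_1=2\int(F-F^2)$ and $e_2=2\int(H-H^2)$, so
\begin{equation}\label{e.energy}
\EE|Y|-\frac{e_1+e_2}{2}=\int(F-H)^2\geqslant0 .
\end{equation}
The fourth inequality follows by averaging
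$|y|=|\EE(y+Z)|\leqslant\EE|y+Z|$ over the values $y$ of $Y$.

Suppose that equality holds throughout~\eqref{e.chain}. Then $F=H$, so
$e_1=e_2$, and $Y=0$ with positive probability. Equality in the first step
gives $e_3=e_2>0$. Thus $X_3$ is not constant, and by independence neither is
$Z$. But then $|y|<\EE|y+Z|$ at $y=0$, so the fourth inequality is strict, a
contradiction.
\end{proof}

We now return to $G=\SL_{d_1}\times\dots\times\SL_{d_n}$ acting on $V$.

\begin{proposition}\label{prop.stable}
If $n\geqslant3$, $2d_i^2\leqslant N$ for all $i$, and
$\sum_id_i^2\leqslant N$, then $V$ has a stable vector. Consequently
$D(\dvec)=\Delta(\dvec)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a non-trivial diagonal one-parameter subgroup. Independently
for each $i$, let $X_i$ be the $\lambda$-weight of a uniformly random
standard basis vector of $V_i$. These variables have mean zero and are not
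all constant. The weights on $V$ are sums of weights on the factors, and the
non-zero weights on $\mathfrak{sl}_{d_i}$ are differences of weights on
$V_i$. Therefore
\[
|V|_\lambda=N\,\EE|X_1+\dots+X_n|,\qquad
|\lieg|_\lambda=\sum_id_i^2\,\EE|X_i-X_i'| .
\]
Lemma~\ref{lem.energy} with $p_i=d_i^2/N$ gives
$|V|_\lambda>|\lieg|_\lambda$. Now apply Lemma~\ref{lem.stable}
and~\eqref{e.dim}.
\end{proof}

\section{Proof of Theorem~\ref{thm.GIT}}\label{sec:proof}

Put $k=d_n$, $U=V_1\otimes\dots\otimes V_{n-1}$ and
$L=\SL_{d_1}\times\dots\times\SL_{d_{n-1}}$. We regard $V=U\otimes\CC^k$ as
the space of $P\times k$ matrices, so that $\CC[V]^{\SL_k}$ is generated by
the $k\times k$ minors. The group $L$ acts on $U$ through $\SL(U)$.

\smallskip
\textbf{Proof of cases (a) and (b):} If $k>P$ there are no such minors, and
$\CC[V]^G=\CC$. If $k=P$ the only one is the determinant. It is
$L$-invariant, so $\CC[V]^G=\CC[\det]$.

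\smallskip
\textbf{Proof of case (c):} The ring generated by the minors is the
coordinate ring of the cone of decomposable vectors in $\bigwedge^kU$. The
$\SL(U)$-equivariant isomorphism $\bigwedge^kU\cong\bigwedge^{P-k}U^*$
identifies this cone with the cone of decomposable vectors in
$\bigwedge^{P-k}U^*$. Taking $L$-invariants, we obtain
\[
\CC[U\otimes\CC^k]^{L\times\SL_k}\cong
\CC[U^*\otimes\CC^{P-k}]^{L\times\SL_{P-k}} .
\]
The representations $U^*$ and $U$ differ by the automorphism of $L$ which
takes the inverse transpose in each factor. So on the right we may replace
$U^*$ by $U$. Comparing Krull dimensions gives (c).

\smallskip
\textbf{Proof of case (d):} Here $n\geqslant3$, since $P\leqslant d_n$ when
$n=2$. Also $2d_i^2\leqslant2d_n^2\leqslant N$ for all $i$.

Suppose first that $\dvec$ is not of the form $(2,d,d)$. Then
$Q=d_1\cdots d_{n-2}$ is at least $n$. Indeed, if $n\geqslant4$ then
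$Q\geqslant2^{n-2}\geqslant n$, while if $n=3$ then $d_1=2$ would force
$d_3\leqslant P/2=d_2$. Since $x(P-x)$ is increasing for $x\leqslant P/2$,
\begin{equation}\label{e.squares}
N-d_n^2=d_n(P-d_n)\geqslant d_{n-1}(P-d_{n-1})=(Q-1)d_{n-1}^2
\geqslant\sum_{i<n}d_i^2 .
\end{equation}
Thus Proposition~\ref{prop.stable} applies, and
\[
D(\dvec)=\Delta(\dvec)=N-\sum_id_i^2+n-1\geqslant2 .
\]

Now let $\dvec=(2,d,d)$. Then $V$ is the space of pairs $(A,B)$ of
$d\times d$ matrices, with $\SL_d\times\SL_d$ acting by left and right
multiplication. Let $W$ be the space of binary forms of degree $d$, and
consider the map
\[
c\colon V\to W,\qquad
(A,B)\mapsto\det(xA+yB)=\sum_{j=0}^dc_j(A,B)\,x^{d-j}y^j .
\]
It is $\SL_d\times\SL_d$-invariant and $\SL_2$-equivariant. It is surjective,
already on diagonal pairs, because binary forms factor into linear forms.

We claim that $c_0,\dots,c_d$ generate $\CC[V]^{\SL_d\times\SL_d}$. Let $f$
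be a non-zero homogeneous invariant. Invariance under the centre of $\SL_d$
shows that its degree is a multiple $md$ of $d$. If $c_0=\det A\neq0$, then
multiplying on the left by $c_0^{1/d}A^{-1}\in\SL_d$ gives
$f(A,B)=c_0^m f(I,A^{-1}B)$. The function $C\mapsto f(I,C)$ is conjugation
invariant, and the characteristic polynomial of $A^{-1}B$ has coefficients
$\pm c_j/c_0$. Hence $c_0^rf=q(c_0,\dots,c_d)$ for some polynomial $q$ and
some $r\geqslant0$, which we take minimal. If $r>0$, surjectivity of $c$
shows that $q$ vanishes on the hyperplane $c_0=0$ of $W$. Then $c_0$ divides
$q$, against minimality. This proves the claim.

It follows that $\CC[V]^G\cong\CC[W]^{\SL_2}$. For $d=2$ this ring is
generated by the discriminant, so $D(\dvec)=0$. For $d\geqslant3$ and
$\lambda(t)=\diag(t^a,t^{-a})$ with $a\neq0$, the forms $x^d$ and $y^d$ alone
give $|W|_\lambda\geqslant2d|a|>4|a|=|\mathfrak{sl}_2|_\lambda$. By
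Lemma~\ref{lem.stable} and~\eqref{e.dim}, $D(\dvec)=(d+1)-3-1=d-3$. \qed

\section{Proof of the first part of Theorem~\ref{thm.main}}\label{sec:first}

Let $\mu_m\subset\CC^*$ be the group of $m$th roots of unity. Since
$\mu_{a^2}\cap\mu_{b^2}=\mu_{\gcd(a,b)^2}$, inclusion--exclusion gives
Savitt's formula
\begin{equation}\label{e.count}
R(\dvec)=N-\#\big(\mu_{d_1^2}\cup\dots\cup\mu_{d_n^2}\big).
\end{equation}
With $k=d_n$ and $P=d_1\cdots d_{n-1}$, we therefore have
\begin{align}
R(\dvec)&=k(P-k)-\#\bigcup_{i<n}
\big(\mu_{d_i^2}\setminus\mu_{\gcd(d_i,k)^2}\big),\label{e.R}\\
\Delta(\dvec)&=k(P-k)-\sum_{i<n}(d_i^2-1).\label{e.Delta}
\end{align}

Call $\dvec$ \emph{terminal} if $2\leqslant d_1\leqslant\dots\leqslant d_n$
and $\dvec$ falls under case (a), (b) or (d) of Theorem~\ref{thm.GIT}.

\begin{lemma}\label{lem.terminal}
For every $\dvec$ there is a terminal vector with the same values of $D$,
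$R$, $\Delta$ and $\gmax$.
\end{lemma}

\begin{proof}
Sort $\dvec$ and delete the entries equal to $1$. This changes none of the
four quantities; for $R$, use~\eqref{e.count}. If the result is not terminal,
we are in case (c), and $n\geqslant3$. Replace $k$ by $P-k$. At least two
entries still exceed $1$, and $D$ is unchanged by Theorem~\ref{thm.GIT}(c).
The numbers $k(P-k)$ and $\gcd(d_i,k)$ for $i<n$ are also unchanged, hence so
are $R$, $\Delta$ and $\gmax$. Since $N$ has decreased, we conclude by
induction.
\end{proof}

\begin{proposition}\label{prop.R}
For terminal $\dvec$, the number $R(\dvec)$ is negative in case {\rm(a)},
zero in case {\rm(b)}, and positive in case {\rm(d)}.
\end{proposition}

\begin{proof}
In case (a), \eqref{e.R} gives $R\leqslant k(P-k)<0$. In case (b) every $d_i$
divides $k=P$, so both terms in~\eqref{e.R} vanish. If $\dvec=(2,d,d)$, the
union in~\eqref{e.count} has at most $d^2+3$ elements, so
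$R\geqslant d^2-3>0$. In general the union has at most $1+\sum_i(d_i^2-1)$
elements, so $R\geqslant\Delta$. This settles the rest of case (d), where
$\Delta\geqslant2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}, first part]
By Lemma~\ref{lem.terminal} we may assume that $\dvec$ is terminal. By
Theorem~\ref{thm.GIT} and Proposition~\ref{prop.R}, each of the conditions
$D(\dvec)=-1$ and $R(\dvec)<0$ holds exactly in case (a).
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.main}}\label{sec:second}

Again we may assume that $\dvec$ is terminal. In cases (a) and (b),
\eqref{e.Delta} gives $\Delta\leqslant-(d_1^2-1)\leqslant-3$. For
$\dvec=(2,d,d)$ we have $\Delta=-2$ and $\gmax=d$. Together with
Theorem~\ref{thm.GIT} and Proposition~\ref{prop.R}, this yields the following
complete list of possibilities.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
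\text{terminal case}&\Delta&R&D\\ \hline
\text{(a)}&\leqslant-3&<0&-1\\
\text{(b)}&\leqslant-3&0&0\\
\text{(d), }\dvec=(2,d,d)&-2&>0&\max(\gmax-3,0)\\
\text{(d), all other }\dvec&\geqslant2&>0&\Delta
\end{array}
\]
The last row is assertion (1) of the theorem, and the third row is (2). The
first two rows give (3), because a quotient of dimension $0$ is a single
point. \qed

\section{Examples}\label{sec:examples}

\begin{example}
The vector $(3,4,6)$ has $d_n=P/2$, so the index criterion of~\cite{ave} does
not apply to it. Proposition~\ref{prop.stable} does apply, since
$9+16+36\leqslant72$, and the quotient has dimension $\Delta=13$.
\end{example}

\begin{example}
For $\dvec=(2,d,d)$ the numbers $p_i=d_i^2/N$ add up to $1+2/d^2$, so
Lemma~\ref{lem.energy} does not apply. Its conclusion fails as well. If $\nu$
is a non-trivial diagonal one-parameter subgroup of $\SL_d$ and
$\lambda=(1,\nu,\nu^{-1})$, then $|V|_\lambda=|\lieg|_\lambda$.
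\end{example}

\begin{example}
One step of the recursion takes $(2,3,5)$, $(3,3,8)$ and $(4,4,14)$ to the
terminal vectors $(2,3)$, $(3,3)$ and $(2,4,4)$. The values of $R$ are $-6$,
$0$ and $16$, and the quotients are empty, a point and a curve, respectively.
\end{example}

\end{document}
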